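\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{chngcntr}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\thesection}{\Alph{section}}
\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\shO}{\mathscr{O}}
\newcommand{\OX}{\mathscr{O}_X}
\newcommand{\Dmod}{\mathscr{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\CC}{\mathbb{C}}
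\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Spz}{Sp}
\DeclareMathOperator{\MHM}{MHM}

\begin{document}

\title{Weighted Hodge ideals, local cohomology, and constant lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the Hodge and weight filtrations on every local cohomology sheaf of a mixed Hodge module, along an arbitrary closed subscheme, by kernel conditions on the $V$-filtration. This extends Olano's formula for the weighted Hodge ideals of a reduced divisor. We then answer a question of L\H{o}rincz and Yang, which asks whether the lifts in that formula can be taken constant for a set of generators. The answer is positive for isolated singularities and negative in general, and we determine the dimensions and weights in which counterexamples exist.
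\end{abstract}

\maketitle

\section{Introduction}

In this paper we extend to local cohomology the description of weighted Hodge ideals by the $V$-filtration obtained in \cite{Ola23}, and we study how far that description can be simplified.

Let $D$ be a reduced divisor, defined by a regular function $f$, on a smooth complex variety $X$ of dimension $n$. The $\Dmod_X$-module $\OX(*D)$ carries a Hodge filtration and a weight filtration, and the weighted Hodge ideals of $D$ record the two together:
$$F_pW_{n+l}\OX(*D)=I_p^{W_l}(D)\otimes\OX((p+1)D).$$
Let $i_+\OX=\bigoplus_j\OX\partial_t^j\delta$ be the direct image by the graph embedding, filtered by the order in $\partial_t$, and let $\tau(h\partial_t^j\delta)=j!\,h/f^{j+1}$. Building on the formula of Musta\c{t}\u{a} and Popa for Hodge ideals \cite{MP20}, Olano proved \cite[Theorem A]{Ola23} that
\begin{equation}\label{olano}
F_pW_{n+l}\OX(*D)=\left\{\tau(v)\ :\ v\in F_pV^1i_+\OX \text{ and } (t\partial_t)^lv\in V^{>1}i_+\OX\right\}.
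\end{equation}

\medskip
\noindent\textbf{Local cohomology and the $V$-filtration.}
Since $\OX(*D)/\OX=\cH^1_D(\OX)$, formula (\ref{olano}) is a statement about one local cohomology sheaf. Our first result removes the restrictions on the subscheme, on the cohomological degree and on the coefficients.

Let $Z\subseteq X$ be defined by arbitrary functions $f_1,\ldots,f_r\in\OX(X)$, and let $i:X\to X\times\Aff^r$ be their graph embedding. For a mixed Hodge module $M$ on $X$ with underlying left $\Dmod_X$-module $\cM$, we write
$$i_+\cM=\bigoplus_{\alpha\in\ZZ_{\geq0}^r}\cM\,\partial_t^\alpha\delta,\qquad F_pi_+\cM=\bigoplus_\alpha F_{p-|\alpha|}\cM\,\partial_t^\alpha\delta .$$
Let $s=-\sum_j\partial_{t_j}t_j$. We index the $V$-filtration along $t_1=\cdots=t_r=0$ so that $s+\beta$ is nilpotent on $\gr_V^\beta$. A $q$-cochain is a family $v=(v_I)$ of sections of $i_+\cM$, indexed by the subsets $I\subseteq\{1,\ldots,r\}$ with $q$ elements, and $d$ denotes the Koszul differential of $t_1,\ldots,t_r$. With $f_I=\prod_{j\in I}f_j$, define $\tau_I:i_+\cM\to\cM_{f_I}$ by
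$$\tau_I(m\,\partial_t^\alpha\delta)=\frac{\alpha!\,m}{\prod_{j\in I}f_j^{\alpha_j+1}}\quad\text{if $\alpha_j=0$ for all $j\notin I$,}$$
and $\tau_I(m\,\partial_t^\alpha\delta)=0$ otherwise. If $dv=0$, then $\tau(v)=(\tau_I(v_I))$ is a \v{C}ech cocycle, and it has a class $[\tau(v)]\in\cH^q_Z(\cM)$.

\begin{introthm}\label{thmA}
Let $X$ be a smooth complex variety, $Z$ the subscheme defined by $f_1,\ldots,f_r\in\OX(X)$, and $M$ a mixed Hodge module on $X$. Let $p,k\in\ZZ$ and $0\leq q\leq r$. Over an affine open subset, the sections of
$$F_pW_{k+q}\cH^q_Z(\cM)$$
are exactly the classes $[\tau(v)]$, where $v$ is a $q$-cochain with entries in $F_pV^qi_+\cM$ such that $dv=0$ and
\begin{equation}\label{condition}
(s+q)^jv_I\in i_+W_{k-j}\cM+V^{>q}i_+\cM\quad\text{for all $I$ and all $j\geq0$.}
\end{equation}
If $M$ is pure of weight $w$ and $k=w+l$ with $l\geq 0$, then condition {\rm(\ref{condition})} reads $(s+q)^{l+1}v_I\in V^{>q}i_+\cM$.
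\end{introthm}

Formula (\ref{olano}) is the case $r=q=1$ and $\cM=\OX$. Several other cases were known. For one function, Dakin treated $\QQ$-divisors \cite[Theorem 1.6]{Dak25}, and Davis and Yang described the Hodge filtration with arbitrary coefficients \cite[Corollary 1.2]{DY25}. L\H{o}rincz and Yang described the weight filtration with simple holonomic coefficients \cite[Proposition 1.2]{LY26}. For a complete intersection, with $q=r$ and $\cM=\OX$, see \cite{CDMO24} for the Hodge filtration and \cite{CDM24} for the weight filtration. In general, Chen and Dirks \cite{CD23} and Chen, Dirks and Saito \cite{CDS23} compute restriction functors by a Koszul complex whose terms carry a relative monodromy filtration. Their filtered acyclicity and strictness theorems are an essential input here.

What is new in Theorem \ref{thmA} is the description of the weights by kernel conditions for $q<r$, and for mixed coefficients. The proof of (\ref{olano}) writes an element of the monodromy filtration as an element of a kernel plus an element of the image of the monodromy operator, and discards the second summand. Below the top degree this argument does not apply, because the two summands need not be cocycles. We instead bound the weights of the obstruction to choosing the cocycle inside the kernel (Proposition \ref{key}). This step is modeled on Deligne's proof of the local invariant cycle theorem \cite[\S3.6]{Del80}.

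\medskip
\noindent\textbf{Constant lifts.}
We return to a reduced divisor. Formula (\ref{olano}) says that a section has a good lift, but it does not say which lift is good. There is an obvious candidate. The module $i_+\OX$ is contained in $\OX(*D)[s]f^s$, where $\tau$ is evaluation at $s=-1$. Every section $u$ of $\OX(*D)$ has a lift in $V^1i_+\OX$ of the form
$$v=c(s)\,uf^{s+1},\qquad c\in\CC[s],\quad c(-1)=1,$$
which we call a \emph{constant lift}. Let $\cC_l$ be the $\OX$-module of those $u$ whose constant lifts satisfy $(t\partial_t)^lv\in V^{>1}i_+\OX$.

L\H{o}rincz and Yang showed that membership in $\cC_l$ is decided by the multiplicity of a root of a Bernstein--Sato polynomial \cite[Theorem 1.1]{LY26}. They observed that the inclusion of these modules in the weight filtration can be strict, and asked \cite[Question 1.4]{LY26} whether it always becomes an equality after generating a $\Dmod_X$-module:
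\begin{equation}\label{question}
W_{n+l}\OX(*D)=\Dmod_X\cdot\cC_l .
\end{equation}
Their question allows simple holonomic coefficients and complex powers of $f$. They answered it positively for hyperplane arrangements, for semi-invariants on spherical varieties, and for quasi-homogeneous isolated singularities. We show that the answer is negative already for $\OX(*D)$, and we find the exact range of failure.

\begin{introthm}\label{thmB}
Let $n\geq1$ and $l\geq0$. The equality {\rm(\ref{question})} holds for all reduced divisors $D=\{f=0\}$ on all smooth varieties of dimension $n$ if and only if $l\leq1$ or $l\geq n-1$. For $2\leq l\leq n-2$, it fails on $\Aff^n$ for
$$f=(x_1^2+x_2^2-x_3^2-x_4^2)(x_1^2-x_2^2+x_3^2-x_4^2)(x_1^2-x_2^2-x_3^2+x_4^2)\,z_1\cdots z_{l-2}.$$
\end{introthm}

The positive cases are easy and essentially contained in \cite{LY26}; the content of the theorem is the counterexample. For it, we differentiate a good lift with respect to $s$ and take a residue along half of the eight lines common to the three quadrics. This gives a nonzero functional on $W_{n+l}\OX(*D)$ that vanishes on $\Dmod_X\cdot\cC_l$.

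\medskip
\noindent\textbf{Isolated singularities.}
The divisors in Theorem \ref{thmB} have non-isolated singularities, and this cannot be avoided. For $\OX(*D)$, the next result removes the quasi-homogeneity hypothesis from the result of L\H{o}rincz and Yang.

\begin{introthm}\label{thmC}
If $D$ has at most isolated singularities, then
$$W_{n+l}\OX(*D)=\cC_l+W_{n+1}\OX(*D)$$
for all $l\geq1$, and {\rm(\ref{question})} holds for all $l\geq0$.
\end{introthm}

\section{Preliminaries}

\subsection{Mixed Hodge modules}\label{mhm}
In this section we collect the facts we need from \cite{Sai88} and \cite{Sai90}. All statements to be proved are local on $X$. We therefore assume that $X$ is affine, and identify quasi-coherent sheaves with their modules of sections. We use left $\Dmod$-modules, and $\OX$ is pure of weight $n$, with Hodge filtration starting in degree $0$.

Morphisms of mixed Hodge modules are strict for both filtrations, and the functors $F_p$, $W_k$ and $F_pW_k$ are exact. A complex has weights $\geq k$ if its $q$-th cohomology has weights $\geq k+q$ for all $q$, and similarly for $\leq k$. For a morphism $h$ of varieties, $h^!$ and $h_*$ preserve lower bounds on weights, and $h_!$ preserves upper bounds \cite[(4.5.2)]{Sai90}.

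If $i_Z:Z\to X$ is the inclusion of $Z=\{f_1=\cdots=f_r=0\}$, the local cohomology module $\cH^q_Z(\cM)$ underlies $\cH^q(i_{Z*}i_Z^!M)$. It is computed by the \v{C}ech complex
$$\check C^\bullet(\cM)=\Big[\cM\to\bigoplus_j\cM_{f_j}\to\cdots\to\cM_{f_1\cdots f_r}\Big],$$
which underlies a complex of mixed Hodge modules \cite[\S4.4]{Sai90}. If $Z$ has pure codimension $c$, then $W_{n+c}\cH^c_Z(\OX)$ is the direct sum of the intersection cohomology modules of the components $Z_j$ of $Z$; this is dual to \cite[(4.5.9)]{Sai90}. In particular, if all the $Z_j$ are smooth, then
\begin{equation}\label{lowest}
W_{n+c}\cH^c_Z(\OX)=\im\Big[\bigoplus_j\cH^c_{Z_j}(\OX)\to\cH^c_Z(\OX)\Big].
\end{equation}

Finally, let $W$ be the monodromy filtration, centered at $a$, of a nilpotent operator $N$. For $m\geq1$ we have
\begin{equation}\label{monodromy}
\ker N^m\subseteq W_{a+m-1}\qquad\text{and}\qquad W_{a-m}\subseteq\im N^m .
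\end{equation}

\subsection{The $V$-filtration and specialization}
Let $Y=X\times\Aff^r$, with zero section $e:X\to Y$ and projection $\pi:Y\to X$. We shift all Hodge filtrations on $Y$ by $r$, so that $i_+\cM$ has the filtration given in the introduction. For a mixed Hodge module $Q$ on $Y$ we put
$$T^q(Q)=\cH^qe^!Q .$$
The underlying $\Dmod_X$-module is the $q$-th cohomology of the Koszul complex $\Kos^\bullet(\cQ)=\cQ\otimes\bigwedge^\bullet\CC^r$ of $t_1,\ldots,t_r$, compatibly with long exact sequences. Consider the subcomplex $A^\bullet(\cQ)$ and its quotient $\bar A^\bullet(\cQ)$ given by
$$A^q(\cQ)=V^q\cQ\otimes\textstyle\bigwedge^q\CC^r,\qquad \bar A^q(\cQ)=\gr_V^q\cQ\otimes\bigwedge^q\CC^r .$$
Let $h$ be the contraction with $(\partial_{t_1},\ldots,\partial_{t_r})$. On $\Kos^q(\cQ)$ we have
\begin{equation}\label{homotopy}
dh+hd=-(s+q).
\end{equation}
Hence the complex with terms $\gr_V^{\beta+q}\cQ\otimes\bigwedge^q\CC^r$ is acyclic for $\beta\neq0$. It follows that $A^\bullet(\cQ)\to\Kos^\bullet(\cQ)$ is a quasi-isomorphism.

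\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{CD23}, see also \cite{CDS23}}]\label{cd}
Let $Q$ be a mixed Hodge module on $Y$. For every $p$, the kernel of the surjection $F_pA^\bullet(\cQ)\to F_p\bar A^\bullet(\cQ)$ is acyclic, and the maps $H^q(F_p\bar A^\bullet(\cQ))\to H^q(\bar A^\bullet(\cQ))$ are injective.
\end{theorem}

Thus the three complexes $\Kos^\bullet(\cQ)$, $A^\bullet(\cQ)$ and $\bar A^\bullet(\cQ)$ have the same cohomology, and $H^q(F_pA^\bullet(\cQ))=H^q(F_p\bar A^\bullet(\cQ))$ is a subspace of it.

We write $\Spz$ for the unipotent part of Verdier specialization along the zero section; see \cite[\S2.30]{Sai90}, \cite[\S1.3]{BMS06} and \cite[\S2.4]{CD23}. It is an exact functor from $\MHM(Y)$ to $\MHM(Y)$ with the following properties.
\begin{itemize}
\item The filtered $\Dmod_Y$-module underlying $\Spz(Q)$ is $\bigoplus_{j\in\ZZ}(\gr_V^j\cQ,F)$.
\item There is a nilpotent morphism $N:\Spz(Q)\to\Spz(Q)(-1)$, which up to a nonzero constant acts on $\gr_V^j\cQ$ as $s+j$.
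\item If $Q$ is pure of weight $a$, the weight filtration of $\Spz(Q)$ is the monodromy filtration of $N$ centered at $a$.
\end{itemize}
Every $\Dmod_Y$-submodule of $\Spz(Q)$ is stable under $s$. It is therefore graded and stable under $N$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item The functor $Q\mapsto F_pV^\beta\cQ$ is exact.
\item If $P'$ is a subquotient of $\Spz(Q)$, then $N$ induces the zero map on $T^q(P')$.
\item If such a $P'$ has weights $\leq k$, then $T^q(P')$ has weights $\leq k+q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functors $F_p\gr_V^\gamma$, for $\gamma\in\QQ$, are exact, being direct summands of $F_p$ of the full Verdier specialization. As $F_p\cQ$ is coherent, $F_p\cQ/F_pV^\beta\cQ$ is a finite iterated extension of such pieces. It is therefore exact in $Q$, which gives (1).

Statement (2) follows from (\ref{homotopy}), applied to the complex $\bar A^\bullet$ of $P'$.

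For (3), note that $P'$ is monodromic. Hence the natural morphism $e^!P'\to\pi_!P'$ is an isomorphism on the underlying constructible complexes \cite[Proposition 3.7.5]{KS90}. It is then an isomorphism of complexes of mixed Hodge modules, and $\pi_!$ preserves upper bounds on weights.
\end{proof}

\section{Characterizations}

\subsection{Comparison with local cohomology}
Theorem \ref{thmA} concerns the explicit map $\tau$, so we need to know that this particular map respects the filtrations. In \cite{Ola23} this is deduced from a description of the automorphisms of $\cH^1_D(\OX)$. In our generality we use dimension shifting instead.

\begin{lemma}\label{cech}
The map $\tau:\Kos^\bullet(i_+\cM)\to\check C^\bullet(\cM)$ is a quasi-isomorphism of complexes, natural in $\cM$.
\end{lemma}

\begin{proof}
Suppose first that $r=1$ and $\cM=\OX$. Put $b_j=\partial_t^j\delta/j!$ and $b_{-1}=0$, so that $tb_j=fb_j-b_{j-1}$. In degree $0$ the map $\tau$ takes the coefficient of $b_0$, and in degree $1$ it sends $b_j$ to $f^{-j-1}$. It is thus a surjective map of complexes. Its kernel is acyclic, because
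$$0\to\bigoplus_{j\geq1}\OX b_j\xrightarrow{\ t\ }\bigoplus_{j\geq0}\OX b_j\to(\OX)_f\to0$$
is the standard presentation of $(\OX)_f$ as a direct limit. In general, $\tau$ is the tensor product over $\OX$ of $\cM$ with these $r$ quasi-isomorphisms between bounded complexes of flat modules.
\end{proof}

Given a cohomological $\delta$-functor $(G^q)_{q\geq0}$ with values in vector spaces, an \emph{exact subfunctor} is a family of subfunctors $H^q\subseteq G^q$ which is preserved by the connecting maps and whose long sequences are exact.

\begin{lemma}\label{shift}
Let $S$ be a smooth affine variety and $S_0\subseteq S$ a closed subset. Let $G^\bullet$ be a $\delta$-functor on $\MHM(S)$ such that:
\begin{enumerate}
\item $G^q(M)=0$ for $q>0$, if $M$ is supported on $S_0$;
\item $G^q(M_g)=0$ for all $q$ and all $M$, if the function $g$ vanishes on $S_0$.
\end{enumerate}
Two exact subfunctors of $G^\bullet$ that agree in degree $0$ on modules supported on $S_0$ are equal.
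\end{lemma}

\begin{proof}
Let $M$ be given. By prime avoidance, there is a function $g$ that vanishes on $S_0$ and does not vanish identically on the support of any composition factor of $M$, unless that support lies in $S_0$. Then $M_0=\ker(M\to M_g)$ is supported on $S_0$. Put $M'=M/M_0$ and $M''=M_g/M'$. The long exact sequences give isomorphisms
$$G^0(M_0)\cong G^0(M),\qquad G^q(M)\cong G^q(M')\cong G^{q-1}(M'')\quad(q\geq1).$$
They restrict to isomorphisms on every exact subfunctor, and the lemma follows by induction on $q$.
\end{proof}

For $M\in\MHM(X)$, let $P(M)=\Spz(i_*M)$, with underlying module $\cP$. We have $\bar A^\bullet(\cP)=\bar A^\bullet(i_+\cM)$ as filtered complexes. Theorem \ref{cd} and Lemma \ref{cech} therefore give an isomorphism of the underlying $\delta$-functors
$$\theta:\ T^q(P(M))=H^q(\bar A^\bullet(i_+\cM))\cong H^q(A^\bullet(i_+\cM))\xrightarrow{\ \tau\ }\cH^q_Z(\cM).$$

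\begin{proposition}\label{compare}
\begin{enumerate}
\item For every $Q\in\MHM(Y)$, we have $F_pT^q(Q)=H^q(F_pA^\bullet(\cQ))$.
\item The map $\theta$ identifies the Hodge filtrations, and the weight filtrations, of its source and target.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), we apply Lemma \ref{shift} to the zero section in $Y$ and to the Koszul cohomology. The left-hand side is an exact subfunctor by strictness. So is the right-hand side, by Theorem \ref{cd} and Lemma \ref{basic}(1). If $Q=e_*M$ is supported on the zero section, both sides equal $F_p\cM$ in degree $0$.

For (2), we apply Lemma \ref{shift} to $Z\subseteq X$ and to local cohomology. The functors $F_p\cH_Z^\bullet$ and $W_m\cH_Z^\bullet$ are exact subfunctors, and so are the images under $\theta$ of $F_pT^\bullet P$ and $W_mT^\bullet P$. We may thus assume that $q=0$ and that $M$ is supported on $Z$.

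In this case $P(M)$ is supported on the zero section, so $N=0$ on it by Lemma \ref{basic}(2). It follows that $T^0P$ is an exact functor on such modules, which takes pure modules to pure modules of the same weight. Hence $W_mT^0(P(M))=T^0(P(W_mM))$, and $\theta$ identifies the weight filtrations by naturality.

For the Hodge filtration, the $0$-cocycle $v$ with $\tau(v)=m$ is the finite sum
$$v=\sum_\alpha\frac{f^\alpha m}{\alpha!}\,\partial_t^\alpha\delta .$$
As $M$ is supported on $Z$, we have $f_jF_p\cM\subseteq F_{p-1}\cM$ for all $j$ and $p$ \cite[Lemme 3.2.6]{Sai88}. Thus $v\in F_pi_+\cM$ if and only if $m\in F_p\cM$. By (1) and Theorem \ref{cd}, this is the assertion.
\end{proof}

\subsection{The kernel filtration}
In this section we prove Theorem \ref{thmA}. We first express condition (\ref{condition}) by a mixed Hodge submodule of $P(M)$.

\begin{definition}
For $k\in\ZZ$, we let
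$$K_k(M)=\bigcap_{j\geq0}\ker\Big[N^j:P(M)\to P(M/W_{k-j}M)(-j)\Big].$$
\end{definition}

The intersection is finite, since $N$ is nilpotent. The class in $\gr_V^q$ of an element of $V^qi_+\cM$ lies in $K_k(M)$ if and only if that element satisfies (\ref{condition}).

\begin{proposition}\label{key}
The module $K_k(M)$ has weights $\leq k$, and for every $q$ the image of
$$T^q(K_k(M))\to T^q(P(M))$$
is $W_{k+q}T^q(P(M))$.
\end{proposition}

\begin{proof}
We argue by induction on the number of weights of $M$, the case $M=0$ being trivial. Write $P=P(M)$ and $K=K_k(M)$, and let $a$ be the lowest weight of $M$.

If $k<a$, the condition for $j=0$ gives $K=0$. Moreover $\cH^q_Z(\cM)$ has weights $\geq a+q$, so $W_{k+q}T^q(P)=0$ by Proposition \ref{compare}(2).

Suppose now that $m=k-a+1\geq1$. Put
$$L=P(W_aM),\qquad\bar P=P/L=P(M/W_aM),\qquad\bar K=K_k(M/W_aM),$$
and let $P'\subseteq P$ be the preimage of $\bar K$. The weight filtration of $L$ is the monodromy filtration centered at $a$.

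A section $x$ lies in $P'$ if and only if $N^jx\in P(W_{k-j}M)+L$ for all $j\geq 0$. For $j\leq m-1$ we have $L\subseteq P(W_{k-j}M)$, with equality when $j=m-1$. For $j\geq m$ we have $P(W_{k-j}M)=0$. Hence $N^{m-1}$ maps $P'$ into $L$, and $K$ is the kernel of the composition
$$\nu:\ P'\xrightarrow{\,N^{m-1}\,}L(1-m)\xrightarrow{\ N\ }L(-m).$$

By (\ref{monodromy}), $K\cap L=\ker(N^m|_L)$ has weights $\leq a+m-1=k$. The quotient $K/(K\cap L)$ embeds in $\bar K$, which has weights $\leq k$ by induction. Thus $K$ has weights $\leq k$, and by Lemma \ref{basic}(3) the image of $T^q(K)$ is contained in $W_{k+q}T^q(P)$.

We prove the opposite inclusion in two steps. By induction, $W_{k+q}T^q(\bar P)$ maps to zero in $T^q(\bar P/\bar K)=T^q(P/P')$. Then so does $W_{k+q}T^q(P)$, and by strictness the map
$$W_{k+q}T^q(P')\to W_{k+q}T^q(P)$$
is surjective.

It remains to see that $W_{k+q}T^q(P')$ comes from $T^q(K)$, that is, that it maps to zero in $T^q(\im\nu)$. Let $C$ be the cokernel of $\nu$. Since $L\subseteq P'$, it is a quotient of $(L/N^mL)(-m)$. By (\ref{monodromy}), its weights are at least
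$$(a-m+1)+2m=k+2 .$$
Hence $T^{q-1}(C)$ has weights $\geq k+q+1$. Consider the exact sequence
$$T^{q-1}(C)\to T^q(\im\nu)\to T^q(L(-m)).$$
We have $T^q(\nu)=0$ by Lemma \ref{basic}(2), so the image of $T^q(P')$ in $T^q(\im\nu)$ lies in the image of $T^{q-1}(C)$. It therefore has weights $\geq k+q+1$, and $W_{k+q}T^q(P')$ maps to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Proposition \ref{key}, strictness and Proposition \ref{compare}(2), the module $F_pW_{k+q}\cH^q_Z(\cM)$ is the image under $\theta$ of $F_pT^q(K_k(M))$. Apply Proposition \ref{compare}(1) and Theorem \ref{cd} to $Q=K_k(M)$, whose Hodge filtration is induced by that of $P(M)$. We find that this image consists of the classes of the cocycles $\bar v\in F_p\bar A^q(i_+\cM)$ whose entries lie in $K_k(M)$.

A cochain $v$ as in the theorem reduces to such a $\bar v$, and $\theta[\bar v]=[\tau(v)]$. Conversely, given $\bar v$, choose a lift $v'\in F_pA^q(i_+\cM)$. Then $dv'$ is a cocycle in the kernel of $F_pA^\bullet\to F_p\bar A^\bullet$. By Theorem \ref{cd}, we have $dv'=dv''$ for some $v''$ in that kernel. The cochain $v=v'-v''$ is a cocycle lifting $\bar v$, and it satisfies (\ref{condition}).

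Finally, suppose $M$ is pure of weight $w$ and $k=w+l$. Then $W_{k-j}\cM=\cM$ for $j\leq l$, and $W_{k-j}\cM=0$ for $j>l$. This gives the last assertion.
\end{proof}

\begin{remark}
In the mixed case one cannot just add up the conditions of pure type for the submodules $W_aM$. Let $X=\Aff^1$ and $f=x$. Let $M$ be the extension by zero of the logarithmic variation on $\Aff^1\smallsetminus\{0\}$, spanned by $1$ and $\log x$, which as a mixed Hodge module has weights $1$ and $3$. Then $s+1$ acts on $\gr^1_Vi_+\cM$ with one Jordan block of size two, and its cokernel $\cH^1_Z(\cM)$ is pure of weight $4$. No nonzero class is represented by an element killed by $s+1$, or by an element coming from $W_2M$.
\end{remark}

\section{Local study}

\subsection{Constant lifts}
From now on, $D$ is a reduced divisor defined by $f$. We put $\sigma=s+1=-t\partial_t$, and identify
$$i_+\OX(*D)=\OX(*D)[\sigma]f^\sigma,\qquad\delta=f^{\sigma-1},$$
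as in \cite[Proposition 2.5]{MP20}. A vector field $\xi$ on $X$ acts by
\begin{equation}\label{action}
\xi\big(w f^\sigma\big)=\Big(\xi w+\sigma\,\frac{\xi f}{f}\,w\Big)f^\sigma,
\end{equation}
and $\tau(w(\sigma)f^\sigma)=w(0)$. We write $V^\beta$ for the $V$-filtration of this module. It agrees with that of $i_+\OX$ for $\beta>0$. For $l\geq0$, consider the $\Dmod_X[\sigma]$-module
$$U_l=\{v\in V^1:\sigma^lv\in V^{>1}\}.$$
Since $\delta\in V^{>0}$, we have $f^\sigma=t\delta\in U_0$. Together with Theorem \ref{thmA} for $r=q=1$, this recovers (\ref{olano}). We use the following consequences of that formula.

\begin{lemma}\label{lifts}
\begin{enumerate}
\item We have $\tau(U_l)=W_{n+l}\OX(*D)$.
\item If $u\in F_0W_{n+l}\OX(*D)$, then $uf^\sigma\in U_l$.
\item If $v\in\OX(*D)[\sigma]f^\sigma$ and $\sigma v\in U_l$, then $v\in U_{l+1}$.
\item The kernel of $\tau$ on $V^1$ is $\sigma V^1$, and $V^1=U_n$.
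\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) is the union of (\ref{olano}) over all $p$, and (2) is the case $p=0$. The operator $\sigma$ is invertible on $\gr_V^\beta$ for $\beta<1$, so $\sigma v\in V^1$ implies $v\in V^1$. This gives (3) and the first part of (4). As $W_{2n}\OX(*D)=\OX(*D)$, we get $V^1=U_n+\sigma V^1$. Since $\sigma$ is nilpotent on $\gr^1_V$, it follows that $V^1=U_n$.
\end{proof}

For each $v\in\OX(*D)[\sigma]f^\sigma$ there is $c\in\CC[\sigma]$ with $c(0)=1$ and $c(\sigma)v\in V^1$, namely a normalized product of factors $s+\beta$ with $\beta<1$. The element $c(\sigma)^{-1}[c(\sigma)v]\in\gr_V^1$ does not depend on $c$, and is $\Dmod_X[\sigma]$-linear in $v$. Taking $v=uf^\sigma$, we obtain an $\OX$-linear map
$$\iota:\OX(*D)\to\gr^1_V,$$
and by definition $\cC_l=\ker(\sigma^l\circ\iota)$. In particular $\cC_l$ is quasi-coherent, and it is contained in $W_{n+l}\OX(*D)$.

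\begin{proposition}[{cf.\ \cite{LY26}}]\label{easy}
The equality {\rm(\ref{question})} holds if $l\leq1$ or $l\geq n-1$.
\end{proposition}

\begin{proof}
For $l=0$, we have $W_n\OX(*D)=\OX\subseteq\cC_0$. For $l=1$, formula (\ref{action}) and Lemma \ref{lifts}(3) show that $\xi f/f\in\cC_1$ for every vector field $\xi$. The quotient $W_{n+1}\OX(*D)/\OX$ is a direct sum of simple modules, one for each component of $D$. The submodule generated by the $\xi f/f$ is nonzero at the generic point of each component, so it is the whole quotient.

Let $l\geq n-1$ and $u=\tau(v)$ with $v\in U_l$. By Lemma \ref{lifts}(4), a constant lift of $u$ differs from $v$ by an element of $\sigma V^1\subseteq U_{n-1}\subseteq U_l$. Hence $u\in\cC_l$.
\end{proof}

\subsection{Three quadrics}
In this section we prove Theorem \ref{thmB}. Let $R=\CC[x_1,\ldots,x_4]$ and
\begin{align*}
g_0&=x_1^2+x_2^2+x_3^2+x_4^2,& g_1&=x_1^2+x_2^2-x_3^2-x_4^2,\\
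g_2&=x_1^2-x_2^2+x_3^2-x_4^2,& g_3&=x_1^2-x_2^2-x_3^2+x_4^2 .
\end{align*}
Put $g=g_1g_2g_3$. The set $\Sigma=\{g_1=g_2=g_3=0\}$ is the union of the eight lines
$$x_j=\varepsilon_jx_1\quad(j=2,3,4),\qquad\varepsilon_j=\pm1 .$$
We write $\Sigma=\Sigma_+\cup\Sigma_-$ according to the sign of $\varepsilon_2\varepsilon_3\varepsilon_4$. The two halves are disjoint on $\{x_1\neq0\}$, and each meets $\{x_1=0\}$ only at the origin. We can thus form the composition
\begin{equation}\label{residue}
R_g\longrightarrow H^3_\Sigma(R)\longrightarrow H^3_{\Sigma_+}(R)_{x_1}\longrightarrow H^4_{\{0\}}(R).
\end{equation}
The first map is the quotient by $\sum_{i<j}R_{g_ig_j}$. The second is localization followed by projection onto a direct summand. The third is the connecting map. We let $\rho:R_g\to\C C$ be the composition of (\ref{residue}) with the residue, that is, with the coefficient of $1/(x_1x_2x_3x_4)$.

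\begin{lemma}\label{rho}
The functional $\rho$ has the following properties.
\begin{enumerate}
\item It vanishes on $\partial_{x_j}R_g$ for all $j$, and on $R_{g_ig_j}$ for $1\leq i<j\leq3$.
\item It vanishes on $W_7R_g$.
\item It vanishes on $g_i^{-1}W_6R_g$ for $i=1,2,3$.
\item $\rho(g_0/g)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps in (\ref{residue}) underlie morphisms of mixed Hodge modules. They are in particular $\Dmod$-linear, and the residue vanishes on partial derivatives, so (1) holds. Since $H^4_{\{0\}}(R)$ is pure of weight $8$, we get (2).

For (3), note first that the map $H^3_\Sigma(R)\to H^4_{\{0\}}(R)$ in (\ref{residue}) kills the image of $H^3_{\Sigma_-}(R)$, because of the projection. It also kills the image of $H^3_{\Sigma_+}(R)$, because the sequence
$$H^3_{\Sigma_+}(R)\to H^3_{\Sigma_+}(R)_{x_1}\to H^4_{\{0\}}(R)$$
is exact. Permutations of $x_2,x_3,x_4$ permute $g_1,g_2,g_3$ and preserve $\Sigma_\pm$, so we may take $i=3$. The set $\Gamma=\{g_1=g_2=0\}$ is the union of the four planes
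$$\Pi=\{x_4=\varepsilon x_1,\ x_3=\varepsilon'x_2\},\qquad\varepsilon,\varepsilon'=\pm1 .$$
The intersection $\Pi\cap\{g_3=0\}$ consists of two lines of $\Sigma$, and \emph{both have sign $\varepsilon\varepsilon'$}.

Let $u\in W_6R_g$. On the open set $\{g_3\neq0\}$, the map $R_g\to H^2_\Gamma(R)_{g_3}$ underlies a morphism of mixed Hodge modules. By (\ref{lowest}), the image of $u$ lies in the sum of the images of the modules $H^2_\Pi(R)_{g_3}$. The same is then true of $u/g_3$. By naturality of the connecting map, the class of $u/g_3$ in $H^3_\Sigma(R)$ is a sum of classes coming from the modules $H^3_{\Pi\cap\Sigma}(R)$. Each $\Pi\cap\Sigma$ is contained in $\Sigma_+$ or in $\Sigma_-$, so $\rho(u/g_3)=0$.

For (4), we compute the Jacobian
$$J=\det\frac{\partial(g_1,g_2,g_3)}{\partial(x_2,x_3,x_4)}=-32\,x_2x_3x_4 .$$
On each line of $\Sigma_+$ we have $g_0/J=-1/(8x_1)$. By the transformation law for generalized fractions, the component of $g_0/g$ along such a line is the class of
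$$-\frac{1}{8\,x_1(x_2-\varepsilon_2x_1)(x_3-\varepsilon_3x_1)(x_4-\varepsilon_4x_1)} .$$
The four lines contribute the same residue. Hence $\rho(g_0/g)=\pm\frac12$, where the sign depends only on the convention for the connecting map.
\end{proof}

\begin{lemma}\label{laplace}
Let $\Delta=\frac14(\partial_{x_1}^2+\partial_{x_2}^2-\partial_{x_3}^2-\partial_{x_4}^2)$. Then $\Delta(g^\sigma/g_1)=\sigma\,w_0(\sigma)\,g^\sigma$, where
$$w_0(\sigma)=(\sigma-1)\Big(\frac5{g_1^2}+\frac1{g_2^2}+\frac1{g_3^2}\Big)+2\sigma\,\frac{g_0}{g}.$$
\end{lemma}

\begin{proof}
Define $\langle u,v\rangle$ by $\Delta(uv)=u\Delta v+2\langle u,v\rangle+v\Delta u$. We have $\Delta g_1=2$ and $\Delta g_2=\Delta g_3=0$. Moreover
$$\langle g_i,g_i\rangle=g_1,\qquad\langle g_1,g_i\rangle=g_i\qquad(i=1,2,3),\qquad\langle g_2,g_3\rangle=g_0 .$$
The chain rule gives
$$\frac{\Delta(g_1^ag_2^bg_3^c)}{g_1^ag_2^bg_3^c}=\frac{a(a+1+2b+2c)}{g_1}+b(b-1)\frac{g_1}{g_2^2}+c(c-1)\frac{g_1}{g_3^2}+2bc\,\frac{g_0}{g_2g_3},$$
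and we substitute $a=\sigma-1$ and $b=c=\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Proposition \ref{easy}, we only need to treat the case $2\leq l\leq n-2$. Let $k=l-2$, and let $X=\Aff^n$ have coordinates
$$x_1,\ldots,x_4,\qquad z_1,\ldots,z_k,\qquad y_1,\ldots,y_{n-l-2}.$$
Put $z=z_1\cdots z_k$ and $f=gz$. We abbreviate $W_j\OX(*D)$ to $W_j$.

A section of $\OX(*D)$ is a finite sum $u=\sum_{a\in\ZZ^k}u_az_1^{a_1}\cdots z_k^{a_k}$ with $u_a\in R_g[y]$. The filtrations on an external product are the product filtrations. Hence, if $m(a)$ denotes the number of negative entries of $a$, then
$$u\in W_{n+j}\quad\Longleftrightarrow\quad u_a\in(W_{4+j-m(a)}R_g)[y]\ \text{ for all }a.$$
We extend $\rho$ to a $\CC[y]$-linear map $\OX(*D)\to\CC[y]$ by setting $\rho(u)=\rho(u_{(-1,\ldots,-1)})$. For each of the $n$ coordinate vector fields $\xi$, we have
\begin{equation}\label{three}
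\rho(\xi u)=\xi\rho(u),\qquad\rho(W_{n+l+1})=0,\qquad\rho\Big(\frac{\xi f}{f}\,W_{n+l}\Big)=0 .
\end{equation}
The first two statements follow from parts (1) and (2) of Lemma \ref{rho}. The third is trivial for $\xi=\partial_{y_j}$. For $\xi=\partial_{x_j}$ it follows from part (3) of the lemma, since $\xi f/f=\sum_{i=1}^3\xi g_i/g_i$. For $\xi=\partial_{z_j}$ and $u\in W_{n+l}$, we have $\rho(u/z_j)=\rho(u_a)$ for an index $a$ with $m(a)=k-1$. Then $u_a\in(W_7R_g)[y]$, and part (2) applies.

We now define $\lambda:W_{n+l}\to\CC[y]$. Given $u\in W_{n+l}$, choose $w(\sigma)f^\sigma\in U_l$ with $w(0)=u$, and put
$$\lambda(u)=\rho\big(w'(0)\big),$$
where $w'$ is the derivative with respect to $\sigma$. This does not depend on the choice of $w$. Indeed, if $w(0)=0$, then $(w/\sigma)f^\sigma\in U_{l+1}$ by Lemma \ref{lifts}(3). Thus $w'(0)\in W_{n+l+1}$, on which $\rho$ vanishes.

The map $\lambda$ vanishes on $\cC_l$. For $u\in\cC_l$ we can take $w=c(\sigma)u$, and then $\lambda(u)=c'(0)\rho(u)=0$. Next, let $\xi$ be a coordinate vector field and $u\in W_{n+l}$. The element $\xi(wf^\sigma)\in U_l$ lifts $\xi u$, so (\ref{action}) and (\ref{three}) give
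$$\lambda(\xi u)=\rho\big(\xi w'(0)\big)+\rho\Big(\frac{\xi f}{f}\,u\Big)=\xi\lambda(u).$$
Thus $\ker\lambda$ is stable under the coordinate vector fields and contains the $\OX$-module $\cC_l$. Every differential operator is a sum of terms $\partial^\alpha\circ h$ with $h\in\OX$, so
$$\Dmod_X\cdot\cC_l\subseteq\ker\lambda .$$

It remains to show that $\lambda\neq0$. The quadric cone $\{g_1=0\}\subseteq\Aff^4$ has rational singularities, so its adjoint ideal is trivial. By \cite[Theorem A]{Ola22}, this means that $1/g_1\in F_0W_5R_{g_1}\subseteq F_0W_5R_g$. Therefore $1/(g_1z)\in F_0W_{n+l-1}$, and Lemma \ref{lifts}(2) gives
$$\frac{f^\sigma}{g_1z}\in U_{l-1}.$$
We apply $\Delta$. By Lemma \ref{laplace} and Lemma \ref{lifts}(3), we obtain $z^{-1}w_0(\sigma)f^\sigma\in U_l$. Hence $w_0(0)/z\in W_{n+l}$, and by parts (1) and (4) of Lemma \ref{rho},
$$\lambda\big(w_0(0)/z\big)=\rho\Big(\frac5{g_1^2}+\frac1{g_2^2}+\frac1{g_3^2}+\frac{2g_0}{g}\Big)=2\rho\Big(\frac{g_0}{g}\Big)\neq0 .$$
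We conclude that the section
$$\frac1{z_1\cdots z_{l-2}}\Big(\frac5{g_1^2}+\frac1{g_2^2}+\frac1{g_3^2}\Big)$$
lies in $W_{n+l}\OX(*D)$ but not in $\Dmod_X\cdot\cC_l$.
\end{proof}

\subsection{Isolated singularities}
Theorem \ref{thmC} follows from a more general statement, in which only the weights above a given level have to be concentrated at points.

\begin{proposition}\label{surjective}
Let $m\geq1$, and suppose that $\OX(*D)/W_{n+m}\OX(*D)$ has finite support. Then the map $\bar\iota:\OX(*D)\to V^1/U_m$ induced by $\iota$ is surjective.
\end{proposition}

\begin{proof}
Let $\Phi=V^1/U_m$. It is a holonomic $\Dmod_X$-module on which $\sigma$ is nilpotent. By Lemma \ref{lifts}, the map $\tau$ identifies $\Phi/\sigma\Phi$ with $\OX(*D)/W_{n+m}\OX(*D)$, and takes $\bar\iota(u)$ to the class of $u$. Hence $\Phi$ has finite support, and
\begin{equation}\label{span}
\Phi=\im\bar\iota+\sigma\Phi .
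\end{equation}
After shrinking $X$, we may assume that $\Phi$ is supported at one point $x\in D$. Let $E=\cH^n_{\{x\}}(\OX)$, the injective hull of the residue field at $x$, and let $\widehat\shO$ be the completed local ring. By Kashiwara's equivalence, $\Phi\cong E\otimes_\CC H$ for a finite-dimensional vector space $H$, and $\sigma$ acts through $H$. Thus
$$\Hom_{\OX}(\Phi,E)=\widehat\shO\otimes_\CC H^* .$$
The action $\xi\mu=\xi\circ\mu-\mu\circ\xi$ of a vector field on this module is differentiation of the coefficients. We write $\sigma\mu$ for $\mu\circ\sigma$.

Let $S$ be the submodule of those $\mu$ with $\mu\circ\bar\iota=0$. By Matlis duality, it suffices to prove that $S=0$. As $f$ is invertible on $\OX(*D)$, the condition $f\mu\in S$ implies $\mu\in S$. Moreover, (\ref{action}) gives
$$f\xi\,\bar\iota(u)=\bar\iota(f\xi u)+(\xi f)\,\sigma\bar\iota(u).$$
It follows that $f\xi\mu+(\xi f)\sigma\mu\in S$ whenever $\mu\in S$. In other words, $S_f\subseteq\widehat\shO_f\otimes H^*$ is stable under the connection
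$$\nabla=d+\frac{df}{f}\,\sigma .$$

Suppose $S\neq0$. Since $\sigma$ is nilpotent, $(\widehat\shO_f\otimes H^*,\nabla)$ has a finite filtration whose quotients are copies of $(\widehat\shO_f,d)$. The ring $\widehat\shO_f$ has no nonzero proper ideal stable under differentiation. Consider the first step of the filtration that meets $S_f$ nontrivially. Its intersection with $S_f$ maps isomorphically onto $(\widehat\shO_f,d)$. Hence $S_f$ contains an element $\mu\neq0$ with $\nabla\mu=0$.

Let $j$ be maximal with $\sigma^j\mu\neq0$. Then $d(\sigma^j\mu)=0$, so $\sigma^j\mu\in H^*$. If $j\geq1$, the equation $d(\sigma^{j-1}\mu)=-\frac{df}{f}\sigma^j\mu$ shows that $df/f=dh$ for some $h\in\widehat\shO_f$. This is impossible, since $df/f$ has nonzero residue on a formal arc through $x$ that is not contained in $D$. Hence $j=0$, so $\mu\in S\cap H^*$ and $\sigma\mu=0$. By (\ref{span}) we get $\mu=0$, a contradiction.
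\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Outside the singular locus of $D$ we have $W_{n+1}\OX(*D)=\OX(*D)$, so Proposition \ref{surjective} applies with $m=1$. Let $l\geq1$ and $u=\tau(v)$ with $v\in U_l$. Choose $u'$ such that $\bar\iota(u')$ is the class of $v$ in $V^1/U_1$. Then $\sigma^l\iota(u')=0$, so $u'\in\cC_l$. Applying $\tau$, we find that $u-u'\in W_{n+1}\OX(*D)$. This proves the first assertion. The second follows from it and from Proposition \ref{easy} for $l\leq1$.
\end{proof}

\end{document}
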